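\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,enumerate,a4wide,theorem}
\theorembodyfont{\rmfamily}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\La}{\mathcal{L}}

\title{How faithful is the bimodal mirror?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Linnebo's bimodal mirroring theorem embeds an intuitionistic plural logic in a classical plural logic with two modalities. He asks whether the embedding is faithful. I show that it is not, and that no finite set of additional axiom schemes makes it so. The failure has two sources. The rigidity of pluralities contributes exactly two distribution schemes, whose addition yields a completeness theorem for Henkin-style Kripke semantics. Modal comprehension contributes enough to prove the consistency of any finite repair. Finally, I obtain faithful mirroring theorems under further assumptions. In particular, the original embedding becomes faithful when both logics are told that every plurality is finite.
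\end{abstract}

\section{Introduction}

Dummett calls a concept indefinitely extensible when every definite totality of its instances can be enlarged \cite[p.~441]{Dummett}. The usual examples, such as \emph{set} and \emph{ordinal}, outrun every totality. Could a concept $P$ be indefinitely extensible \emph{within} some completed objects $aa$? In plural logic, the supposition reads:
\begin{equation}\tag{IE}
(\forall xx \preccurlyeq aa)\big[(\forall x \prec xx)Px \to (\exists x \prec aa)(Px \wedge \neg\, x \prec xx)\big]
\end{equation}

This is a useful test case for \emph{strict potentialism}, according to which objects are generated, and truths determined, in a process that cannot be completed. Linnebo \cite{Mirrors} explicates the view in two ways. The classical logic BM-TPL has one modality for generation and another for determination. The intuitionistic logic I-BPL has no modalities. His bimodal plural mirroring theorem says that a translation $\ast$ embeds the latter in the former. He leaves open whether the embedding is \emph{faithful}, that is, whether $\varphi$ is provable whenever $\varphi^\ast$ is.\footnote{See \cite[Thm.~7]{Mirrors}. The first-order analogue is faithful \cite[Thm.~4]{Mirrors}. So is the G\"odel translation for predicate logic \cite{RS}, arithmetic \cite{Goodman,FF}, and set theory \cite{Flagg}. I know of no earlier answer to Linnebo's question.}

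The two explications disagree about (IE). In the bimodal logic, we can collect those of $aa$ that are so far determined to be $P$, and this refutes (IE). In the intuitionistic logic, as I will show, (IE) is consistent. So the embedding is not faithful.

One would then like to supply the missing axioms. My main result is that this cannot be done with finitely many schemes, although both logics are themselves given by finitely many. There are also positive results, displayed together with the negative one in the following table:

\begin{center}
\begin{tabular}{lll}
\hline
\textit{to be matched} & \textit{what to add to I-BPL} & \\ \hline\hline
Kripke models with rigid pluralities & two distribution schemes & Thm.~\ref{thm:henkin}\\
BM-TPL & no finite set of schemes will do & Thm.~\ref{thm:main}\\
BM-TPL with a shift principle & shift, splitting, and choice schemes & Thm.~\ref{thm:faithful}(b)\\
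BM-TPL with plural induction & plural induction & Thm.~\ref{thm:faithful}(c)
\end{tabular}
\end{center}

After reviewing the two logics (\S\ref{sec:review}), I give the counterexamples (\S\ref{sec:unfaithful}) and draw a consequence for Kripke semantics (\S\ref{sec:kripke}). I then prove that there is no finite repair (\S\ref{sec:main}) and describe how faithfulness can be regained (\S\ref{sec:faithful}).

\section{Plural bimodal mirroring: a review}\label{sec:review}

\subsection{The two systems}

The non-modal language has singular and plural variables, the predicates $=$ and $\prec$ (``is one of''), and infinitely many predicate letters of every type. As with Linnebo's $\textsc{Set}(xx,y)$, a letter may take plural arguments. Let $\neg\varphi$ abbreviate $\varphi\to\bot$, and let $xx\preccurlyeq yy$ abbreviate $(\forall x\prec xx)\,x\prec yy$. I write $v\sqsubset aa$ to cover both $x\prec aa$ and $xx\preccurlyeq aa$, and call quantifiers restricted in either way \emph{bounded}. A formula $\varphi$ is \emph{decidable} if $\varphi\vee\neg\varphi$ holds.

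Both systems have the usual rules for quantifiers and identity, an extensionality scheme for pluralities, and \emph{Plural Choice}: if $(\forall x\prec xx)(\exists y\prec yy)\psi(x,y)$, and $\psi(x,y)\wedge\psi(x',y)$ always implies $x=x'$, then $\exists zz(\forall x\prec xx)(\exists!y\prec zz)\psi(x,y)$.

I-BPL is intuitionistic. Its further axioms say that $\prec$ is decidable, that there is an empty plurality, that pluralities are closed under adjunction of an object and under pairwise union, and that
\begin{gather}
(\forall v\sqsubset aa)(\varphi\vee\neg\varphi)\to(\exists v\sqsubset aa)\varphi\vee\neg(\exists v\sqsubset aa)\varphi \tag{Omni}\\
(\forall x\prec aa)(\varphi\vee\neg\varphi)\to\exists yy\forall x(x\prec yy\leftrightarrow x\prec aa\wedge\varphi) \tag{Sep}
\end{gather}
Since singletons exist, identity is decidable too.

BM-TPL is classical. It has S4 for determination, $\Box_D$, and S4.2 for generation, $\Box_G$. The two are linked by:
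\begin{gather}
\Box_D\theta\to\Box_G\theta \tag{Subsump}\\
\Diamond_G\Box_D\theta\to\Box_D\Diamond_G\theta \tag{Mixed.2}
\end{gather}
Every atomic $\theta$ is G-stable, that is, $\Diamond_G\theta\to\Box_G\theta$. Pluralities are \emph{rigid}: for both modalities, $=$ and $\prec$ are stable, and
\begin{equation}\tag{InExt}
(\forall v\sqsubset aa)\Box\theta\to\Box(\forall v\sqsubset aa)\theta
\end{equation}
Lastly, there is comprehension, $\exists yy\forall x(x\prec yy\leftrightarrow\theta)$, for all formulas $\theta$, modal ones included.

\subsection{The translation}

The translation $\ast$ prefixes $\Box_D$ to atomic formulas, fixes $\bot$, and commutes with $\wedge$ and $\vee$. Its other clauses, for variables $v$ of either sort, are:
\[
(\varphi\to\psi)^\ast=\Box_D(\varphi^\ast\to\psi^\ast)\qquad
(\forall v\,\varphi)^\ast=\Box_D\forall v\,\varphi^\ast\qquad
(\exists v\,\varphi)^\ast=\Diamond_G\exists v\,\varphi^\ast
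\]
Say that $\varphi$ is \emph{mirrored} if BM-TPL proves $\varphi^\ast$.

\begin{Thm}[Linnebo {\cite[Thm.~7(a)]{Mirrors}}]\label{thm:linnebo}
Every theorem of I-BPL is mirrored.
\end{Thm}

The following facts about the translation will be used throughout.

\begin{Lem}\label{lem:basic}
Without using comprehension or choice, BM-TPL proves:
\begin{enumerate}[(a)]
\item $\varphi^\ast\to\Box_D\varphi^\ast$ (\emph{persistence}) and $\Diamond_G\varphi^\ast\to\varphi^\ast$;
\item $((\forall v\sqsubset aa)\varphi)^\ast\leftrightarrow(\forall v\sqsubset aa)\varphi^\ast$ and $((\exists v\sqsubset aa)\varphi)^\ast\leftrightarrow(\exists v\sqsubset aa)\varphi^\ast$.
\end{enumerate}
\end{Lem}
\pf (a) We use induction on $\varphi$. Persistence is immediate except for $\exists$. There $\Diamond_G\exists v\,\psi^\ast$ yields $\Diamond_G\Box_D\exists v\,\psi^\ast$, to which (Mixed.2) applies. The second claim is immediate for $\bot,\wedge,\vee,\exists$. In the other cases $\varphi^\ast$ has the form $\Box_D\theta$, and by (Mixed.2) it suffices to prove $\Diamond_G\theta\to\theta$. For atomic $\theta$, use G-stability. If $\theta$ is $\psi^\ast\to\chi^\ast$, use $\psi^\ast\to\Box_G\psi^\ast$ and $\Diamond_G\chi^\ast\to\chi^\ast$. If $\theta$ is $\forall v\,\psi^\ast$, use $\Diamond_G\forall v\,\psi^\ast\to\forall v\,\Diamond_G\psi^\ast$.

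(b) By stability, $x\prec aa$ is equivalent to its translation. So for $\prec$, the left-hand sides amount to $\Box_D(\forall x\prec aa)\varphi^\ast$ and $\Diamond_G(\exists x\prec aa)\varphi^\ast$. Now (InExt) and (a) remove the modal operators. In particular, $xx\preccurlyeq aa$ is equivalent to its translation, and so the same argument applies to $\preccurlyeq$. $\dashv$

\section{The mirror is not faithful}\label{sec:unfaithful}

\subsection{The essentials}

Besides (IE), consider the bounded form of Grzegorczyk's axiom of constant domains \cite{Grz}, where $v$ is not free in $\chi$:
\begin{equation}\tag{Dist}
(\forall v\sqsubset aa)(\varphi\vee\chi)\to(\forall v\sqsubset aa)\varphi\vee\chi
\end{equation}

\begin{Thm}[Unfaithfulness]\label{thm:unfaithful}
The negation of (IE) and all instances of (Dist) are mirrored. But I-BPL proves neither the negation of (IE) nor the instance
\begin{equation}\label{eq:dist}
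(\forall x\prec aa)(Px\vee Pc)\to(\forall x\prec aa)Px\vee Pc.
\end{equation}
\end{Thm}
\pf By Lemma~\ref{lem:basic}(b), the translation of (Dist) reduces to a classical validity. Next, assume (IE)$^\ast$. By comprehension, let $xx$ be those of $aa$ that satisfy $\Box_DPx$. By Lemma~\ref{lem:basic}(b), some member of $aa$ satisfies $\Box_DPx$ without being one of $xx$, which is absurd. The claims of unprovability follow from Lemma~\ref{lem:cofinite} below. $\dashv$

\subsection{The full story}

One topological model handles both examples. Its use of symmetry is borrowed from Fraenkel's permutation models.

Let $D$ be an infinite set with the cofinite topology. The singular variables range over $D$, and the plural variables over its finite and cofinite subsets. Each formula with parameters receives an open set $\|\varphi\|$ as its value, in the usual way. Statements of identity and membership have the value $D$ if true and $\emptyset$ if false. We put $\|Px\|=D\setminus\{x\}$ and give all other letters the value $\emptyset$.

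\begin{Lem}\label{lem:cofinite}
All theorems of I-BPL have the value $D$. For suitable parameters, (IE) has the value $D$ and (\ref{eq:dist}) does not.
\end{Lem}
\pf Finitely many non-empty open sets always meet. Thus $\|\neg\varphi\|$ is $D$ if $\|\varphi\|$ is empty, and is empty otherwise. Moreover, the permutations of $D$ are homeomorphisms that respect the interpretation. For any finite list of parameters, there is a finite $F\subseteq D$ such that every permutation fixing $F$ pointwise fixes these parameters. Whether $\|\varphi(x,y)\|$ is empty is then invariant under such permutations.

Only three schemes need checking. In each case, let $O$ be the value of the hypothesis, which we may assume to be non-empty.

\emph{(Omni).} If $\|\varphi(v)\|\neq\emptyset$ for some $v\sqsubset aa$, then $\|\neg\varphi(v)\|=\emptyset$, so $O\subseteq\|\varphi(v)\|$. Otherwise the second disjunct has the value $D$.

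\emph{(Sep).} The set $\{x\in aa:\|\varphi(x)\|\neq\emptyset\}$ is finite or cofinite, by invariance. As in the previous case, $O\subseteq\|\varphi(x)\|$ for each of its members $x$. So it is the required witness throughout $O$.

\emph{Plural Choice.} If $x\neq x'$, then $\|\psi(x,y)\|$ and $\|\psi(x',y)\|$ cannot both be non-empty, since they would meet inside $O$. Suppose $x\notin F$ and $y\neq x$. Some permutation moves $x$ while fixing $F\cup\{y\}$ pointwise, so $\|\psi(x,y)\|=\emptyset$. Hence $O\subseteq\|\psi(x,x)\|$ for every $x\in xx\setminus F$. For these $x$, put $y_x=x$. Given a point $d\in O$, choose for each of the finitely many $x\in xx\cap F$ some $y_x$ with $d\in\|\psi(x,y_x)\|$. The set $zz=\{y_x:x\in xx\}$ differs only finitely from $xx$, so it is a plurality. On one neighbourhood of $d$, all the statements $\psi(x,y_x)$ hold, while $\|\psi(x,y_{x'})\|=\emptyset$ for $x'\neq x$. So $zz$ is a witness there.

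For (IE), let $aa=D$. If $xx$ is finite, the consequent has the value $\bigcup_{x\notin xx}(D\setminus\{x\})=D$. If $xx$ is cofinite, the value of the antecedent is the interior of a finite set, which is empty. For (\ref{eq:dist}), let $aa=D\setminus\{c\}$. Then the antecedent has the value $D$ and the consequent has the value $D\setminus\{c\}$. $\dashv$

\medskip
The model has a universal plurality. In its presence, the plural forms of Replacement and Generalized Union follow from (Omni) and (Sep). So the counterexamples also apply to the stronger plural logic of \cite[\S10.3]{Mirrors}.

\section{Kripke semantics for rigid pluralities}\label{sec:kripke}

Linnebo suggests that I-BPL should be complete for a Henkin version of his bimodal Kripke semantics \cite[\S8.3]{Mirrors}. This cannot be so if pluralities are rigid. Since Lemma~\ref{lem:basic} uses no comprehension, (Dist) holds in all such models, however few pluralities they contain. However, (Dist) is all that is missing.

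A \emph{rigid Henkin model} is a Kripke model of I-BPL of the following kind. Each world $w$ has a non-empty domain $D_w$ and a family $\mathcal P_w$ of subsets of $D_w$, over which the plural variables range. Both grow along the accessibility relation, but a member of $\mathcal P_w$ acquires no new subsets in later families. The predicates $=$ and $\prec$ are identity and membership. We can regard such a model as bimodal by letting G-accessibility be identity.

\begin{Thm}[Completeness]\label{thm:henkin}
A formula is forced in all rigid Henkin models iff it is provable in I-BPL plus (Dist).
\end{Thm}
\pf Soundness holds because a bounded quantifier has the same range at all later worlds. For completeness, I adapt G\"ornemann's construction \cite{Gor}. Let $\vdash$ be derivability in I-BPL plus (Dist), and write $c\equiv d$ for identity or coextensiveness, according to sort. A \emph{state} is a consistent, deductively closed set $\Gamma$ of sentences, with countably many constants, that has the disjunction and witness properties and satisfies:
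\begin{quote}
($\dagger$)\quad If $(\forall v\sqsubset aa)\theta\notin\Gamma$, then $(c\sqsubset aa)\in\Gamma$ and $\theta(c)\notin\Gamma$ for some constant $c$.
\end{quote}

Given a state $\Gamma$, add infinitely many new constants of each sort. Call a pair of sentences $(\gamma,\delta)$ \emph{open} if $\Gamma\nvdash\gamma\to\delta$. Starting from any open pair, run through all sentences $\theta$. Conjoin $\theta$ to $\gamma$ if the result is open. Otherwise disjoin it to $\delta$, which then leaves the pair open. Make the following additional moves.
\begin{enumerate}[(i)]
\item When $\exists v\,\theta$ is conjoined, conjoin $\theta(c)$ for an unused new constant $c$.
\item When $(\forall v\sqsubset aa)\theta$ is disjoined, conjoin $c\sqsubset aa$ and disjoin $\theta(c)$ for an unused new constant $c$. If the result were not open, generalizing on $c$ and applying (Dist) would show that the previous pair was not open.
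\item When $c\sqsubset aa$ is conjoined and $aa$ is old, conjoin $c\equiv d$ for some old $d$ that keeps the pair open. Suppose there were no such $d$. Then $\Gamma$ contains $\forall\vec z\,(\gamma\wedge c\equiv d\to\delta)$ for every old $d$, where the new constants are replaced by the variables $\vec z$. By ($\dagger$), it contains $(\forall v\sqsubset aa)\forall\vec z\,(\gamma\wedge c\equiv v\to\delta)$. Taking $v$ to be $c$ gives $\Gamma\vdash\gamma\to\delta$, a contradiction.
\end{enumerate}
The conjoined sentences form a state that includes $\Gamma$, contains the initial $\gamma$, and omits the initial $\delta$. Call it a \emph{successor} of $\Gamma$. With no old constants, the same construction gives a state omitting any given non-theorem, its free variables being read as constants.

Let the worlds be the finite sequences of successors that start from this state, ordered by extension. The objects at a state are its singular constants modulo $\equiv$, and a plural constant $aa$ denotes $\{c:(c\prec aa)\in\Gamma\}$. Since $=$ and $\prec$ are decidable, successors never merge old objects or alter membership among them. By (iii), old pluralities gain neither members nor subpluralities. By ($\dagger$), plural constants with the same denotation are coextensive according to $\Gamma$. So the predicate letters can be interpreted by membership in $\Gamma$. The usual induction, using successors for $\to$ and $\forall$, shows that each state forces exactly its members. $\dashv$

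\section{There is no finite repair}\label{sec:main}

\subsection{The essentials}

A \emph{scheme} is a formula. Its instances result from substituting formulas, possibly with additional free variables, for its predicate letters. Thus schemes are open-ended, as they are in \cite{Mirrors}.\footnote{For the quite different situation of schemes confined to a fixed signature, see \cite{Vaught}.} Let I-BPL${}+S$ be I-BPL with all instances of the schemes in $S$ as further axioms.

\begin{Thm}[No finite repair]\label{thm:main}
There is a formula $A$, which includes axioms of arithmetic, with the following property. Let $S$ be any finite set of mirrored formulas, and let $\Con_S$ be the arithmetical statement that I-BPL${}+S$ does not prove $\neg A$. Then
\[A\to\Con_S\]
is mirrored but is not provable in I-BPL${}+S$. Hence the mirrored formulas are not the theorems of any extension of I-BPL by finitely many schemes.
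\end{Thm}

The idea is as follows. The formula $A$ says that a predicate $R$ is indefinitely extensible in a certain linear order. A classical reasoner can use the extension of $R$ at the present stage to define truth for second-order arithmetic. With this truth predicate, she can define forcing, for all formulas at once, in a Kripke model of $A$. That enables her to verify all instances of any one mirrored scheme.

\medskip
\pf Below I define $A$ and a classical theory $T$, and show the following.
\begin{enumerate}[(i)]
\item The arithmetical theorems of $T$ are true (Lemma~\ref{lem:omega}).
\item If $\theta$ is an arithmetical theorem of $T$, then $A\to\theta$ is mirrored (Lemma~\ref{lem:transfer}).
\item $T$ proves $\Con_S$ (Lemma~\ref{lem:con}).
\end{enumerate}
By (ii) and (iii), $A\to\Con_S$ is mirrored. By (i) and (iii), the result of adding $A$ to I-BPL${}+S$ is consistent. This theory is recursively axiomatized and contains Peano arithmetic, as noted below. So by G\"odel's second incompleteness theorem, it does not prove $\Con_S$. Finally, if the theorems of I-BPL${}+S$ were exactly the mirrored formulas, then each member of $S$ would be mirrored, contradicting what has just been shown.\footnote{Using G\"odel's theorem to rule out finite axiomatizations is a familiar strategy; see \cite{Montague,KL}. The work here lies in obtaining a truth predicate that the modal language can use and the intuitionistic language cannot.} $\dashv$

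\subsection{The formula $A$}

In this section I call objects \emph{numbers} and pluralities \emph{sets}, and use $X,Y,Z,s,t,\alpha,\beta,\ldots$ as plural variables. Let $\La_0$ be the relational language of second-order arithmetic, with $\prec$ for membership and one more predicate, $X\lhd Y$. Let $\La_1$ add a predicate $R(X)$. As usual, a set $Z$ codes a family of sets $(Z)_0,(Z)_1,\ldots$. Such families are called \emph{countable}.

The first three conjuncts of $A$ are as follows, where the free variable $aa$ is treated as a constant.
\begin{enumerate}[({A}1)]
\item $\forall x\,x\prec aa$, and the atomic formulas of $\La_0$ are decidable.
\item The finitely many basic axioms of second-order arithmetic, including the induction axiom for sets.
\item $\lhd$ is a strict linear order of the sets, up to coextensiveness. Every countable family has a least member and a strict upper bound. For each $Y$, the sets $X\unlhd Y$ form a countable family.
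\end{enumerate}
Given (A1), every quantifier is equivalent to a bounded one. By (Omni), all $\La_0$-formulas are then decidable, and by (Sep) they satisfy comprehension. So I-BPL with these assumptions contains classical second-order arithmetic.

Because of (A3), the sets can also serve as \emph{ordinals}; the words ``below'' and ``above'' will refer to $\lhd$. Let $M_\beta$ be the $\La_0$-structure consisting of all the numbers and the sets below $\beta$. A \emph{statement} is a coded $\La_0$-formula together with values for its free variables. It lies below $\beta$ if its set parameters do. Since $M_\beta$ is countable, $M_\beta\models\sigma$ is expressible in $\La_0$.

Call a class $b$ of ordinals \emph{continuous} if each limit point $\beta$ of $b$ belongs to $b$ and satisfies:
\begin{quote}
Each statement below $\beta$ has the same truth value in $M_\beta$ as in $M_\alpha$, for all sufficiently large $\alpha\in b$ below $\beta$.
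\end{quote}
A \emph{condition} is a non-empty countable continuous class, identified with its least code. Classes are ordered lexicographically: $b<b'$ if the least ordinal at which they differ belongs to $b'$. The notion of a condition and the order on conditions are defined in $\La_0$. The last conjunct of $A$ is:
\begin{enumerate}[({A}1)]\setcounter{enumi}{3}
\item $R$ holds of something, it holds only of conditions, and
\[\forall Z\,\big[\forall n\,R((Z)_n)\to\exists t\,(R(t)\wedge\forall n\,(Z)_n<t)\big].\]
\end{enumerate}
Here $R((Z)_n)$ abbreviates the claim that some set coextensive with $(Z)_n$ satisfies $R$.

Let $T$ be the \emph{classical} theory consisting of $A$, extensionality, and comprehension for all $\La_1$-formulas. In $T$, ``class'' means $\La_1$-definable class. Every non-empty class of ordinals has a least member, by comprehension on a countable initial segment. Every definable sequence of sets, including one defined by recursion on the numbers, is coded by a set. So we can make countably many choices and bound the results.

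One observation will be needed twice:
\begin{quote}
($\ddagger$)\quad If $w$ is unbounded and continuous, the class of conditions $t<w$ satisfies (A4).
\end{quote}
For $\beta\in w$, let $w|\beta$ be the part of $w$ up to and including $\beta$. This is a condition, and $w|\beta<w$. Given conditions $t_n<w$, choose $\beta\in w$ above all the ordinals at which they first differ from $w$. Then $t_n<w|\beta$ for all $n$. This proves ($\ddagger$).

\begin{Lem}\label{lem:omega}
$T$ has a model whose numbers are standard.
\end{Lem}
\pf Working in G\"odel's $L$, we may assume the continuum hypothesis. Let $M$ consist of the natural numbers and all sets of them, with $\lhd$ of order type $\omega_1$. The $\beta$ for which $M_\beta$ is an elementary substructure of $M$ form a closed unbounded class $w$, which is clearly continuous. Let $R$ hold of the conditions $t<w$, and apply ($\ddagger$). $\dashv$

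\begin{Lem}\label{lem:transfer}
If $T$ proves an $\La_0$-sentence $\theta$, then $A\to\theta$ is mirrored.
\end{Lem}
\pf Let $\eta^\circ$ be the result of prefixing $\Box_D$ to each atomic subformula of $\eta$ and changing nothing else. Reason in BM-TPL under the assumption $A^\ast$.

By (A1), Theorem~\ref{thm:linnebo}, and Lemma~\ref{lem:basic}(b), $\ast$ commutes with all quantifiers. For $\eta$ in $\La_0$, decidability gives $\eta^\ast\vee\Box_D\neg\eta^\ast$. Together with persistence, this shows that $\ast$ also commutes with implications between $\La_0$-formulas. Hence $\eta^\ast\leftrightarrow\eta^\circ$ for all $\eta$ in $\La_0$. The equivalence extends to formulas built from these and from $R$ by means of $\wedge$, $\forall$, and $\exists$.

Each conjunct of $A$, and extensionality for each predicate, is either such a formula or a universal closure of an implication between such formulas. So its $\ast$-translation implies its $\circ$-translation. The $\circ$-translations of the comprehension axioms follow from modal comprehension and the stability of $\prec$. Since $\circ$ preserves classical derivations, we obtain $\theta^\circ$ and thus $\theta^\ast$. Discharging $A^\ast$ and necessitating gives $(A\to\theta)^\ast$. $\dashv$

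\subsection{A truth predicate}

\begin{Lem}\label{lem:truth}
In $T$ we can define a predicate $\Tr$ of statements that satisfies Tarski's clauses for $\La_0$. We can also define an unbounded continuous class $C$ such that $\Tr(\sigma)\leftrightarrow M_\beta\models\sigma$ whenever $\beta\in C$ and $\sigma$ lies below $\beta$.
\end{Lem}
\pf We first extract an unbounded continuous class from $R$. Call $\alpha$ \emph{settled} if all sufficiently large members of $R$ agree on whether they contain $\alpha$. Suppose all ordinals below $\alpha$ are settled. There are only countably many of these, so by (A4) there is $t_0\in R$ beyond which the members of $R$ agree below $\alpha$. If one of these members contains $\alpha$, so does every larger one. Thus $\alpha$ is settled. By induction, every ordinal is settled.

Let $b$ consist of the ordinals that belong to all sufficiently large members of $R$. Given $\alpha$, (A4) provides $t_0\in R$ such that all $t\geq t_0$ in $R$ agree with $b$ up to and including $\alpha$. Since $\alpha$ is arbitrary, $b$ is continuous. Since $R$ has no largest member, some such $t$ contains an ordinal above $\alpha$. Let $\xi$ be the least ordinal that occurs in this way, say in $t_1$. All $t\geq t_0$ in $R$ agree below $\xi$, so all $t\geq t_1$ in $R$ contain $\xi$. Thus $\xi\in b$, and $b$ is unbounded.

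Next, the truth value of any statement $\sigma$ in $M_\alpha$ is eventually constant as $\alpha$ runs through $b$. Otherwise we could define an increasing sequence in $b$ along which the value alternates, and its supremum would violate continuity. Let $\Tr(\sigma)$ say that the eventual value is true. Let $h(\sigma)$ be the least member of $b$, above the parameters of $\sigma$, from which the value is constant. Let $C$ consist of those $\beta\in b$ such that $M_\beta$ agrees with $\Tr$ on all statements below $\beta$.

To see that $C$ is unbounded, start with any $\beta_0$. Let $\beta_{n+1}$ be the least member of $b$ above $\beta_n$ and above $h(\sigma)$ for each of the countably many $\sigma$ below $\beta_n$. The supremum $\beta$ of this sequence is in $b$ and lies above $h(\sigma)$ for every $\sigma$ below $\beta$. So $\beta\in C$. By the continuity of $b$, each limit point of $C$ is in $C$, and $C$ is then continuous.

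Finally, each instance of a Tarski clause can be verified in $M_\beta$, for some $\beta\in C$ above the parameters and, where relevant, above a witness or counterexample. $\dashv$

\subsection{The full story}

We continue to reason in $T$. A \emph{world} is a class of the form $s\cup\{\beta\in C:\gamma\unlhd\beta\}$, where $s$ is a condition and $\gamma$ lies above all its members. Worlds are unbounded and continuous. We can quantify over them, since each is coded by a pair $(s,\gamma)$. The letters $s$ and $t$ now range over conditions. The lexicographic order has three important properties.
\begin{enumerate}[({W}1)]
\item If $t<t'$, there is a world $w$ with $t<w<t'$.
\item For each world $w$, there are conditions $t<w$, and none of them is largest.
\item Let $U$ be the class of all $t$ such that $\Tr(\eta(t))$, for some coded $\La_0$-formula $\eta$ with parameters. If $U$ contains every $t>w$, then it contains some $t<w$.
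\end{enumerate}
For (W1), take $s=t$ and let $\gamma$ lie above all members of $t\cup t'$. (W2) follows from ($\ddagger$).

Suppose (W3) fails. Then $\neg\eta$ defines the class of conditions $t<w$. An ordinal $\alpha$ belongs to $w$ iff it belongs to all sufficiently large $t<w$. Indeed, if $\beta\in w$ lies above $\alpha$ and $w|\beta\leq t<w$, then $t$ agrees with $w$ up to $\beta$. So $w$ is defined, in the sense of $\Tr$, by a coded $\La_0$-formula with the same parameters. Choose $\gamma'\in C$ above these parameters and above the $\gamma$ that codes $w$. Let $\delta$ be the next member of $C$. The statement that $w$ has a member above $\gamma'$ is true and lies below $\delta$. By Lemma~\ref{lem:truth}, it has a witness below $\delta$. But $w$ has no member strictly between $\gamma'$ and $\delta$. This proves (W3).

Consider the Kripke frame of all worlds, ordered by $\leq$, with all numbers and all sets as its constant domains. The predicates of $\La_0$ have their actual extensions at every world, $R$ holds at $w$ of the conditions $t<w$, and all other letters are empty.

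\begin{Lem}\label{lem:forcing}
In $T$ we can define a relation $w\Vdash\varphi$, for all coded formulas of the plural language and all assignments, that satisfies Kripke's clauses for this model. Every world forces $A$ when $aa$ is the set of all numbers.
\end{Lem}
\pf We recursively assign to each formula $\varphi$ an $\La_0$-formula $\widehat\varphi(t)$ with one new variable.\footnote{In effect, formulas receive truth values in a linear order. For the general connection between such values and linear Kripke frames, see \cite{BP}.} Atomic formulas of $\La_0$, and $\bot$, are unchanged. The formula $R(X)$ becomes ``$X$ is a condition and $X\leq t$'', and other atomic formulas become $\bot$. The assignment commutes with $\wedge,\vee,\exists,\forall$. Lastly:
\[
\widehat{\varphi\to\psi}(t)\;:=\;\forall t'\,\forall t''\,\big(t\leq t'<t''\wedge\widehat\varphi(t')\to\widehat\psi(t'')\big)
\]
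Say that $t$ \emph{verifies} $\varphi$ if $\Tr(\widehat\varphi(t))$. By induction on $\varphi$, any condition larger than a verifier is a verifier. Define $w\Vdash\varphi$ to mean that some $t<w$ verifies $\varphi$. This relation is persistent. The clauses for atomic formulas, $\bot$, $\wedge$, $\vee$, and $\exists$ are immediate.

If $w\Vdash\forall v\,\varphi$, then $w$ forces each instance. Conversely, suppose $w$ forces each instance. Then every $t>w$ verifies each instance and hence verifies $\forall v\,\varphi$. By (W3), $w\Vdash\forall v\,\varphi$. Given persistence and constant domains, this is Kripke's clause.

Suppose $t<w$ verifies $\varphi\to\psi$, and $w'\geq w$ forces $\varphi$. Some $t'$ with $t\leq t'<w'$ verifies $\varphi$. By (W2), choose $t''$ with $t'<t''<w'$. Then $t''$ verifies $\psi$, so $w'\Vdash\psi$.

Conversely, suppose that every $w'\geq w$ that forces $\varphi$ also forces $\psi$. Let $w<t\leq t'<t''$, where $t'$ verifies $\varphi$. By (W1), choose $w'$ with $t'<w'<t''$. Then $w'$ forces $\varphi$ and hence $\psi$, so $t''$ verifies $\psi$. Thus every $t>w$ verifies $\varphi\to\psi$. By (W3), $w\Vdash\varphi\to\psi$.

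It follows that a formula of $\La_0$ is forced iff it is true. So (A1)--(A3) are forced, and (A4) is forced by ($\ddagger$). $\dashv$

\begin{Lem}\label{lem:con}
If $S$ is a finite set of mirrored formulas, then $T$ proves $\Con_S$.
\end{Lem}
\pf Add to $S$ the finitely many schemes of I-BPL, which are mirrored by Theorem~\ref{thm:linnebo}. It suffices to show, for each $\sigma\in S$, that $T$ proves that all instances of $\sigma$ are forced at every world under every assignment. For then $T$ proves, by induction on derivations, that all theorems of I-BPL${}+S$ are forced. And by Lemma~\ref{lem:forcing}, $\neg A$ is not forced.

Fix $\sigma$, with predicate letters $P_1,\ldots,P_k$. In $T$, consider arbitrary coded formulas $\psi_1,\ldots,\psi_k$ and an arbitrary assignment to their additional free variables. Form a bimodal model with the same worlds and domains as before. D-accessibility is $\leq$, and G-accessibility is identity. Let $P_i(\vec v)$ hold at $w$ iff $w\Vdash\psi_i(\vec v)$, and let all other letters be empty. For each particular bimodal formula $\theta$, spelling out its truth condition yields an $\La_1$-formula, which I write as $w\models\theta$.

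Now $T$ proves, of each axiom of BM-TPL, that it holds at every world. The modal, extensionality, and rigidity axioms are immediate from the definition of the model. Comprehension for $\theta$ is $T$'s own comprehension for the formula $w\models\theta$. Plural Choice follows by taking the least witness for each number. The rules preserve truth at every world. Since BM-TPL proves $\sigma^\ast$, it follows that $T$ proves $\forall w\,(w\models\sigma^\ast)$.

An induction on the fixed formula $\sigma$, using Lemma~\ref{lem:forcing}, shows that $w\models\sigma^\ast$ iff $w$ forces the instance of $\sigma$ given by $\psi_1,\ldots,\psi_k$. As the $\psi_i$ were arbitrary within $T$, we are done. $\dashv$

\medskip
The proofs of Theorems~\ref{thm:unfaithful} and~\ref{thm:main} use modal comprehension only inside $aa$, and they need no G-modality. So both theorems also hold for the G\"odel translation of I-BPL into the unimodal system S4-BPL of \cite[Thm.~8(b)]{Mirrors}. They also survive adding the Barcan formulas, or linearity for $\Box_D$, since these hold in the model of Lemma~\ref{lem:con}.

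\section{Faithful plural mirroring}\label{sec:faithful}

\subsection{The essentials}

The obstacle just described disappears if both sides accept one further principle. Write $j_\chi\varphi$ for $(\varphi\to\chi)\to\chi$. The principle is a bounded double negation shift, with an arbitrary formula $\chi$, in which $v$ is not free, in the role of $\bot$:
\begin{equation}\tag{Shift}
(\forall v\sqsubset aa)\,j_\chi\varphi\to j_\chi(\forall v\sqsubset aa)\varphi
\end{equation}
Let I-BPL$^+$ be I-BPL together with (Shift) and two more schemes. The first is:
\begin{equation}\tag{Split}
(\forall x\prec aa)(\varphi\vee\psi)\to(\exists yy\preccurlyeq aa)(\forall x\prec aa)\big[(x\prec yy\wedge\varphi)\vee(\neg\,x\prec yy\wedge\psi)\big]
\end{equation}
The second is Plural Choice modulo a side formula $\chi$:
\begin{quote}
(Choice$^+$)\quad Suppose $(\forall x\prec xx)(\exists y\prec yy)\psi(x,y)$. Suppose also that $\psi(x,y)\wedge\psi(x',y)\to x=x'\vee\chi$ for all $x,x'\prec xx$ and $y\prec yy$. Then there are $zz\preccurlyeq yy$ such that, for each $x\prec xx$, we have $(\exists y\prec zz)\psi(x,y)$, and $\psi(x,y)\wedge\psi(x,y')\to y=y'\vee\chi$ for all $y,y'\prec zz$.
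\end{quote}

We will also consider the Aristotelian view that only finite pluralities can be completed. This is expressed by \emph{plural induction}, (Ind): if a formula holds of every empty plurality and is preserved under the adjunction of one object, then it holds of all pluralities. Each system takes this scheme in its own language.

\begin{Thm}[Faithful mirroring]\label{thm:faithful}
\begin{enumerate}[(a)]
\item Every mirrored formula is a theorem of I-BPL$^+$.
\item The translation $\ast$ faithfully embeds I-BPL$^+$ in BM-TPL plus the translations of (Shift).
\item The translation $\ast$ faithfully embeds I-BPL plus (Ind) in BM-TPL plus (Ind).
\end{enumerate}
\end{Thm}
\pf Part (a) is proved in the appendix by means of a reverse translation.

The embedding in (b) follows from Theorem~\ref{thm:linnebo} and Lemma~\ref{lem:split} below. Conversely, suppose $\varphi^\ast$ is provable in the extended modal system. Since translations are persistent, the deduction theorem applies. So $\sigma\to\varphi$ is mirrored, for some conjunction $\sigma$ of closed instances of (Shift). Now apply (a).

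For (c), emptiness and adjunction are expressed by bounded formulas in $=$ and $\prec$. By Lemma~\ref{lem:basic}, they are equivalent to their translations. So the translation of induction for $\varphi$ follows from the necessitation of modal induction for $\varphi^\ast$. Conversely, I-BPL plus (Ind) contains I-BPL$^+$ by Lemma~\ref{lem:ind}, and the appendix shows that the reverse translation also preserves (Ind). $\dashv$

\medskip
Note that not all instances of (Shift) are mirrored. Otherwise I-BPL$^+$ would be a finite repair, contrary to Theorem~\ref{thm:main}.

\subsection{The full story}

\begin{Lem}\label{lem:split}
(Split) and (Choice$^+$) are mirrored.
\end{Lem}
\pf We use Lemma~\ref{lem:basic} throughout. For (Split), let $yy$ be those of $aa$ that satisfy $\varphi^\ast$.

For (Choice$^+$), assume the translated hypotheses. If $\chi^\ast$ holds, take $zz$ to be $yy$. Otherwise, classical Plural Choice applies to the relation $x\prec xx\wedge y\prec yy\wedge\psi^\ast(x,y)$. With comprehension, we obtain $zz\preccurlyeq yy$ consisting of exactly one witness $y_x$ for each $x\prec xx$. Fix $x\prec xx$. Of any two distinct members of $zz$, one is $y_{x'}$ for some $x'\neq x$. Since $\psi^\ast(x',y_{x'})$ and $x\neq x'$ persist, the second hypothesis gives $\Box_D(\psi^\ast(x,y_{x'})\to\chi^\ast)$, as required. $\dashv$

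\begin{Lem}\label{lem:ind}
I-BPL plus (Ind) proves (Split), (Choice$^+$), and (Shift).
\end{Lem}
\pf In each induction step we may assume that the adjoined object $a$ is new, since membership is decidable. For (Split), use induction on $aa$, putting $a$ into $yy$ or not according to the disjunct given for it.

For (Choice$^+$), use induction on $xx$, adding to the conclusion that each member of $zz$ is a witness for some member of $xx$. When $a$ is adjoined to $xx$, adjoin a witness for $a$ to $zz$. In each new non-trivial instance of the uniqueness clause, one object is a witness both for $a$ and for an old member of $xx$. So $\chi$ follows.

For (Shift) with $\prec$, use induction on $aa$ and the fact that $j_\chi$ commutes with $\wedge$. For $\preccurlyeq$, prove by induction on $aa$ that, for all $bb$,
\[
(\forall xx\preccurlyeq aa)\,j_\chi\varphi(xx\cup bb)\to j_\chi(\forall xx\preccurlyeq aa)\varphi(xx\cup bb).
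\]
Each subplurality of $aa\cup\{a\}$ has the form $xx$ or $xx\cup\{a\}$ with $xx\preccurlyeq aa$. So the step follows from the hypothesis for $bb$ and for $bb\cup\{a\}$. $\dashv$

\section{Concluding summary}

The bimodal and the intuitionistic explications of strict potentialism do not prove the same non-modal statements. Part of the difference is due to the rigidity of pluralities, and this part is captured exactly by (Dist). The rest comes from being able to collect, at any stage, the objects of which something has so far been determined. No finite set of intuitionistic schemes captures exactly what this ability adds. The two explications can nevertheless be brought into agreement, either by assuming that all pluralities are finite, or by adopting (Shift) on both sides, with (Split) and (Choice$^+$) on the intuitionistic side.

Since the mirrored formulas are recursively enumerable, they do have an infinite recursive axiomatization. I have not given a natural one. By the results above, any such axiomatization must yield (Dist), (Split), and (Choice$^+$), and must stay strictly within I-BPL$^+$.

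\appendix
\section{The reverse translation for Theorem~\ref{thm:faithful}}

The translation combines that of Flagg and Friedman \cite{FF} for S4 with Linnebo's device of simulating generation by larger and larger pluralities \cite{Demod,Mirrors}.

Fix a non-modal formula $\varphi_0$, with subformulas $C_1(\vec z),\ldots,C_k(\vec z)$. A \emph{test formula} is the result of substituting variables for the free variables $\vec z$ in some $C_i$. Take $\bot,\wedge,\to,\forall,\Box_G,\Box_D$ as the primitives of the classical language. For each test formula $E$ and plural variable $uu$, define $[\theta]^E_{uu}$ as follows, renaming bound variables to avoid clashes. The translation commutes with $\wedge$ and $\to$, and:
\begin{align*}
[\theta]^E_{uu}&=j_E\theta\quad\text{for $\theta$ atomic or $\bot$}\\
[\forall v\,\theta]^E_{uu}&=(\forall v\sqsubset uu)[\theta]^E_{uu}\\
[\Box_G\theta]^E_{uu}&=(\forall ww\succcurlyeq uu)[\theta]^E_{ww}\\
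[\Box_D\theta]^E_{uu}&=j_EB_\theta(uu),\quad\text{where }B_\theta(uu)=\textstyle\bigwedge_i\forall\vec z\,(\forall ww\succcurlyeq uu)[\theta]^{C_i(\vec z)}_{ww}
\end{align*}
I drop the indices when they are clear. By induction, $j_E[\theta]\to[\theta]$. Hence $E$ implies every translated formula. Also, in proving a translated formula we may strip $j_E$ from our assumptions. The defined operators $\vee$, $\exists v$, and $\Diamond_G$ translate, up to equivalence, as $j_E$ applied to a disjunction, to $(\exists v\sqsubset uu)$, and to $(\exists ww\succcurlyeq uu)$, respectively.

Say that $uu$ \emph{covers} $\theta$ if $uu$ is non-empty and $v\sqsubset uu$ for each free variable $v$ of $\theta$.

\begin{Lem}\label{lem:sound}
If BM-TPL proves $\theta$, then for every test formula $E$, I-BPL$^+$ proves $[\theta]^E_{uu}$ from the assumption that $uu$ covers $\theta$. The same holds with (Ind) added to both systems.
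\end{Lem}
\pf We use induction on derivations, for all $E$ simultaneously. The classical axioms and rules are handled as in the double negation translation. Variables that disappear in modus ponens are instantiated within $uu$. Both necessitation rules follow from the induction hypothesis, since anything that includes $uu$ also covers $\theta$.

\emph{The modal axioms.} S4.2 holds for $\Box_G$ because $\preccurlyeq$ is reflexive, transitive, and directed by unions. Atomic formulas are G-stable because their translations do not mention $uu$. Axiom K for $\Box_D$ holds because $B_{\theta\to\eta}$ and $B_\theta$ imply $B_\eta$. Axiom T and (Subsump) hold because $E$ is an instance of some $C_i$. Axiom 4 holds because $B_\theta(uu)$ implies $B_\theta(ww)$ whenever $ww\succcurlyeq uu$. For (Mixed.2), we may assume $B_\theta(ww)$ for some $ww\succcurlyeq uu$. Given any $ww'\succcurlyeq uu$ and any test formula $E'$, the union of $ww$ and $ww'$ witnesses $[\Diamond_G\theta]^{E'}_{ww'}$.

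\emph{Rigidity and extensionality.} Let $\theta$ be a statement of identity or membership. If $\theta$ holds, so does $B_\theta$, while $[\neg\theta]$ implies $E$. If $\neg\theta$ holds, so does $B_{\neg\theta}$, while $[\theta]$ implies $E$. As $\theta$ is decidable, D-stability follows.

For $xx,yy\preccurlyeq uu$, (Omni) shows that $[xx\preccurlyeq yy]$ is equivalent to $j_E(xx\preccurlyeq yy)$: either the inclusion holds, or a counterexample makes both formulas equivalent to $E$. This gives extensionality. It also shows that, for $aa\preccurlyeq uu$, the formula $[(\forall v\sqsubset aa)\theta]$ is equivalent to $(\forall v\sqsubset aa)[\theta]$ for both kinds of bound. So (InExt) for $\Box_G$ becomes a permutation of universal quantifiers. For $\Box_D$ it becomes
\[(\forall v\sqsubset aa)\,j_EB_\theta\to j_E(\forall v\sqsubset aa)B_\theta,\]
which is an instance of (Shift).

\emph{Comprehension.} For each $x$ we have $j_E([\theta]\vee([\theta]\to E))$. By (Shift), we may assume $(\forall x\prec uu)([\theta]\vee([\theta]\to E))$. Then (Split) provides $yy\preccurlyeq uu$ such that $j_E(x\prec yy)\leftrightarrow[\theta]$ for all $x\prec uu$. For members of $yy$ both sides hold, and for non-members both are equivalent to $E$.

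\emph{Plural Choice.} By (Shift), the first hypothesis allows us to assume $(\forall x\prec xx)(\exists y\prec yy)[\psi]$. Since identity is decidable, $j_E(x=x')$ is equivalent to $x=x'\vee E$. So (Choice$^+$), applied to $[\psi]$ with side formula $E$, gives the translated conclusion.

\emph{Plural induction.} Within $uu$, the formulas expressing emptiness and adjunction imply their translations. So the translation of induction for $\theta(xx)$ follows from induction for $xx\preccurlyeq uu\to[\theta(xx)]$. $\dashv$

\begin{Lem}\label{lem:inverse}
For all test formulas $\varphi$ and $E$, I-BPL proves $[\varphi^\ast]^E_{uu}\leftrightarrow j_E\varphi$.
\end{Lem}
\pf We use induction on $\varphi$. The cases of $\bot$, $\wedge$, and $\vee$ are immediate. For $\exists v\,\psi$, the left-hand side is equivalent to $j_E(\exists ww\succcurlyeq uu)(\exists v\sqsubset ww)\psi$. By adjunction or union, any $v$ is included in some $ww\succcurlyeq uu$. So this is equivalent to $j_E\exists v\,\psi$.

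In the remaining cases, $\varphi^\ast$ is $\Box_D\theta$, and it suffices to prove $B_\theta(uu)\leftrightarrow\varphi$. By the induction hypothesis, $B_\theta(uu)$ says that the following holds for all instances $E'$ of the $C_i$:
\begin{itemize}
\item $j_{E'}\varphi$, if $\varphi$ is atomic;
\item $j_{E'}\psi\to j_{E'}\chi$, if $\varphi$ is $\psi\to\chi$;
\item $j_{E'}\psi(v)$ for every $v$, if $\varphi$ is $\forall v\,\psi$.
\end{itemize}
Each of these follows from $\varphi$. For the converse, take $E'$ to be $\varphi$, $\chi$, or $\psi(v)$, respectively, and use $j_\eta\eta\leftrightarrow\eta$. $\dashv$

\medskip
Suppose now that $\varphi_0$ is mirrored. By adjunction and union, some $uu$ covers $\varphi_0$. Taking $E$ to be $\varphi_0$ in Lemmas~\ref{lem:sound} and~\ref{lem:inverse}, we find that I-BPL$^+$ proves $j_{\varphi_0}\varphi_0$ and hence $\varphi_0$. The same argument works with (Ind) on both sides. This completes the proof of Theorem~\ref{thm:faithful}. $\dashv$

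\end{document}
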